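\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\N}{\nabla}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\RR}{\mathbb R}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\la}[1]{\langle #1\rangle}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}

\begin{document}

\title{Local smoothing estimates for fourth order curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
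We prove local derivative estimates for fourth order curvature flows, assuming only that the curvature is bounded on time-dependent metric balls. The estimates are linear in the curvature bound. For the Calabi flow we show that the time-dependent balls can be replaced by one fixed ball, as in Shi's theorem for Ricci flow. For the $L^2$ curvature flow we show, by a local counterexample in every dimension, that they cannot. Finally, for the $L^2$ flow in dimensions $n\geq5$ we obtain the derivative bounds from a Ricci curvature bound and a lower volume bound.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the local regularity of \emph{fourth order curvature flows} (FOCF). Following Streets \cite{S13}, these are smooth families of metrics $(M^n,g(t))$, $n\geq2$, for which
\begin{gather}\label{focf}
\begin{split}
\partial_t g&=\N^2\Rm*g+\Rm*\Rm,\\
\partial_t\Rm&=-\Delta^2\Rm+\N^2\Rm*\Rm+\N\Rm*\N\Rm+\Rm*\Rm*\Rm .
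\end{split}
\end{gather}
Each $*$ stands for a fixed linear combination of contractions, and all our constants may depend on its coefficients. We write $s$ for the scalar curvature, and $d_t$ and $B_t(x,r)$ for the distance and the open balls of $g(t)$. Manifolds have no boundary and need not be complete.

There are two main examples. The \emph{$L^2$ flow} $\partial_tg=-\grad\FF$ is the gradient flow of $\FF=\frac12\int|\Rm|^2dV$. With $\check R_{ij}=R_{ipqr}R_j{}^{pqr}$ one has (\cite{Besse}, 4.70--4.71)
\begin{align}\label{gradF}
\grad\FF=-2\Delta\Rc+\N^2s+\Rc*\Rm-\check R+\tfrac14|\Rm|^2g .
\end{align}
The \emph{Calabi flow} evolves a K\"ahler form on a fixed complex manifold by $\partial_t\omega=\ddb s$. Both are FOCF, the second after multiplying time by a constant (\cite{S08}, \cite{CH12}).

The basic smoothing estimate for these equations is global.

\begin{thm}[\cite{S13}, Theorem 1.3]\label{old1}
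A complete solution to FOCF with $|\Rm|\leq K$ on $M\times[0,T]$ satisfies $|\N^m\Rm|\leq C(m,n)(K+t^{-1/2})^{1+m/2}$.
\end{thm}

Localizing this estimate is posed as an open problem in \cite{S13}. The difficulty is that $\partial_tg$ involves $\N^2\Rm$, so the hypothesis gives no direct control of distances or of cutoff functions. The closest earlier result assumes a bound on two derivatives of curvature.

\begin{thm}[\cite{S16}, \S1.4]\label{old2}
Let $g(t)$, $t\in[0,r^4]$, be a complete solution to the $L^2$ flow such that $\sum_{j=0}^2|\N^j\Rm|^{2/(2+j)}\leq K$ on $B_t(x,r)$ for every $t$. Then $|\N^m\Rm|\leq C(m,n)(K+r^{-2}+t^{-1/2})^{1+m/2}$ on $B_t(x,r/2)$.
\end{thm}

The local estimates of \cite[Theorem 4.4]{S13}, and of Li, Wang and Zheng \cite[\S2.2]{LWZ} for the Calabi flow, assume bounds on $\partial_tg$ and $\N\partial_tg$. The recent local integral estimates of Chen, Kang and Yuan \cite[Theorem 1.3]{CKY} for a related flow assume that a cutoff function stays controlled in time. For analogues of Theorem \ref{old1} for other higher order flows see \cite{Lopez}, \cite{CLQ}. Our first theorem needs only the curvature bound, and its conclusion is linear in $K$.

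\begin{thm}\label{main}
Given $m\geq0$ and $n\geq2$ there is $C=C(m,n)$ with the following property. Let $(M^n,g(t))$, $t\in[0,T]$, be a solution to FOCF, and let $x\in M$ and $r,K>0$. Suppose that for every $t\in[0,T]$ the ball $B_t(x,r)$ is relatively compact and
\begin{align*}
|\Rm|_{g(t)}\leq K\quad\text{on }B_t(x,r).
\end{align*}
Then for every $t\in(0,T]$,
\begin{align}\label{mainest}
\sup_{B_t(x,r/2)}|\N^m\Rm|_{g(t)}\leq CK\left(K+\frac1{r^2}+\frac1{t^{1/2}}\right)^{m/2}.
\end{align}
\end{thm}

\begin{rmk}
The term $Kt^{-m/4}$ cannot be improved. Indeed, the linearization of the $L^2$ flow at a flat torus of dimension $n\geq3$ has the solutions $e^{-k^4t}\cos(kx_1)(dx_2^2-dx_3^2)$, and one may take $t=k^{-4}$.
\end{rmk}

For $m=2$ the right side of (\ref{mainest}) is integrable at $t=0$, unlike the bound in Theorem \ref{old1}. This gives the metric comparison in the next statement.

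\begin{cor}\label{cor}
\begin{enumerate}
\item Under the hypotheses of Theorem \ref{old1},
\begin{align*}
|\N^m\Rm|\leq CK(K+t^{-1/2})^{m/2},\qquad e^{-\theta}g(0)\leq g(t)\leq e^{\theta}g(0),
\end{align*}
where $\theta=C(n)(Kt^{1/2}+K^2t)$.
\item Suppose a solution to FOCF on $[0,T)$, $T<\infty$, satisfies the hypotheses of Theorem \ref{main} for all $t<T$. Then as $t\to T$ it converges smoothly to a metric on a neighborhood of $x$.
\end{enumerate}
\end{cor}

Shi's local estimate for Ricci flow \cite{Shi} has one feature that Theorem \ref{main} lacks. It assumes the curvature bound on a \emph{fixed} relatively compact ball $B_0(x,r)$, and uses nothing outside that ball. One would like the same statement for FOCF. We decide this question for both examples, and the answers differ.

\begin{thm}\label{calabi}
There are constants $\epsilon=\epsilon(n)>0$ and $C=C(m,n)$ with the following property. Let $(M^n,g(t))$, $t\in[0,T]$, be a solution to the Calabi flow, and let $t_0\in[0,T]$. Suppose $B_{t_0}(x,r)$ is relatively compact and
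\begin{align*}
|\Rm|\leq K\ \text{ on }B_{t_0}(x,r)\times[0,T],\qquad Kr^2\leq1,\qquad KT\leq\epsilon r^2 .
\end{align*}
Then on $B_{t_0}(x,r/2)\times(0,T]$,
\begin{align*}
C^{-1}g(t_0)\leq g(t)\leq Cg(t_0),\qquad|\N^m\Rm|\leq CK(r^{-2}+t^{-1/2})^{m/2}.
\end{align*}
\end{thm}

\begin{thm}\label{counter}
Let $n\geq2$, $L\geq1$ and $\delta>0$. There are an open ball $U\subset\RR^n$, a point $x\in U$, and a smooth solution $g(t)$, $t\in[0,1]$, to the $L^2$ flow on $U$ such that $B_0(x,L)$ is relatively compact in $U$ and
\begin{align*}
\sup_{U\times[0,1]}|\Rm|\leq\delta,\qquad|\N s|(x,1)\geq L .
\end{align*}
\end{thm}

\begin{rmk}
Thus for the $L^2$ flow no function of $n,K,r,T$ bounds $|\N\Rm|(x,T)$ under Shi's hypotheses, however small $Kr^2$ and $T/r^4$ are required to be. The solutions in Theorem \ref{counter} are incomplete, as Shi's theorem and Theorems \ref{main} and \ref{calabi} allow. We do not know whether the fixed ball estimate holds for complete solutions to the $L^2$ flow.
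\end{rmk}

Our last theorem assumes no bound on the full curvature tensor.

\begin{thm}\label{ricci}
Given $m\geq0$, $n\geq5$ and $v>0$ there is $C=C(m,n,v)$ with the following property. Let $(M^n,g(t))$, $t\in[0,r^4]$, be a solution to the $L^2$ flow. Suppose that for every $t$ the ball $B_t(x,r)$ is relatively compact, has volume at least $vr^n$, and satisfies $|\Rc|\leq r^{-2}$. Then
\begin{align*}
|\N^m\Rm|(x,r^4)\leq Cr^{-2-m}.
\end{align*}
\end{thm}

\begin{rmk}
For $n\leq3$ the same statement follows from Theorem \ref{main}. For $n=4$ it is false, since the Eguchi--Hanson metric is a static solution at every scale. We do not know whether the volume hypothesis can be dropped for $n\geq5$. Dropping it would exclude compact nonflat Ricci-flat metrics for which $\check R$ is a constant multiple of $g$, because by (\ref{gradF}) such a metric would shrink to a point in finite time.
\end{rmk}

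The paper is arranged as follows. Section \ref{linsec} gives an estimate, linear in $K$, on regions where finitely many derivatives of curvature are already bounded. In section \ref{mainsec} we remove that assumption, and prove Theorem \ref{main} and Corollary \ref{cor}. Theorems \ref{calabi}, \ref{counter} and \ref{ricci} are proved in sections \ref{calsec}, \ref{ctrsec} and \ref{ricsec}.

\section{A linear estimate in Sobolev spaces}\label{linsec}

As in \cite{S13}, we avoid Sobolev constants by lifting to a tangent space. Suppose $B(y,1)\subset(M,g)$ is relatively compact and $|\Rm|\leq1$ there. Put $D_a=\{v\in T_yM:|v|<a\}$ and $w=|v|^2$, and let $g_E$ be the Euclidean metric. By the Rauch and Hessian comparison theorems, $\exp_y$ is a local diffeomorphism near $\overline{D}_{1/2}$, and there the pulled back metric satisfies
\begin{align}\label{lift}
\tfrac12g_E\leq g\leq2g_E,\qquad|\N w|+|\N^2w|\leq C(n).
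\end{align}
Differentiating (\ref{focf}) and commuting derivatives gives (\cite{S13}, Lemma 4.1)
\begin{align}\label{evol}
(\partial_t+\Delta^2)\N^p\Rm=\sum_{a+b=p+2}\N^a\Rm*\N^b\Rm+\sum_{a+b+c=p}\N^a\Rm*\N^b\Rm*\N^c\Rm .
\end{align}
The next proof is a variant of the localized energy method of \cite{KS}, \cite{S08}. The point is that once enough derivatives are bounded, (\ref{evol}) can be treated as a linear system.

\begin{prop}\label{linear}
Let $N\geq n+3$, and let $g(t)$, $t\in[-1,0]$, be a solution to FOCF with $B_0(y,1)$ relatively compact. Suppose that on $B_0(y,1)\times[-1,0]$ we have $|\Rm|\leq K$ and $|\N^j\Rm|\leq1$ for $0\leq j\leq N$. Then
\begin{align*}
|\N^j\Rm|(y,0)\leq C(n,N)K,\qquad0\leq j\leq N .
\end{align*}
\end{prop}

\begin{proof}
Pull the solution back to $D=D_{1/2}$ by the exponential map of $g(0)$. By (\ref{focf}), $|\partial_tg|+|\N\partial_tg|\leq C$. Hence (\ref{lift}) holds for all $t\in[-1,0]$, with different constants. Let $\gamma=(1+t)\chi(w)$, where $0\leq\chi(w)\leq1$ is a fixed cutoff with compact support in $D$ that equals $1$ on $D_{1/4}$. Then $|\partial_t\gamma|+|\N\gamma|+|\N^2\gamma|\leq C$. Set
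\begin{align*}
E_j(t)=\int_D\gamma^{2j}|\N^j\Rm|^2dV,\qquad E_0(t)=\int_D|\Rm|^2dV\leq CK^2 .
\end{align*}
For $j\geq1$, one integration by parts gives $E_j\leq C\sqrt{E_{j-1}E_{j+1}}+C\sqrt{E_{j-1}E_j}$. Thus $E_j\leq\eta E_{j+1}+C_\eta E_{j-1}$ for every $\eta>0$, and by induction
\begin{align}\label{interp}
E_j\leq\eta E_q+C_{\eta,q}E_0,\qquad0\leq j<q .
\end{align}

Fix $0\leq p\leq N+n$, and put $W=\N^p\Rm$ and $S=\sum_{j\leq p+1}E_j$. In each product on the right of (\ref{evol}), all factors but one have order at most $(p+2)/2\leq N$. Therefore
\begin{align}\label{lineq}
|(\partial_t+\Delta^2)W|\leq C\sum_{j\leq p+2}|\N^j\Rm| .
\end{align}
Integrating by parts twice,
\begin{align*}
\int\gamma^{2p+4}\langle W,\Delta^2W\rangle\geq\int\gamma^{2p+4}|\Delta W|^2-C\sqrt{E_{p+2}S}.
\end{align*}
Two further integrations by parts, and the identity $\N\Delta W=\Delta\N W+\Rm*\N W+\N\Rm*W$, give
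\begin{align*}
\int\gamma^{2p+4}|\Delta W|^2\geq E_{p+2}-C\sqrt{E_{p+2}S}-CS .
\end{align*}
In the time derivative of $\int\gamma^{2p+4}|W|^2$, the terms containing $\partial_t\gamma$ or $\partial_tg$ are bounded by $CE_p$. Combining these estimates with (\ref{lineq}) and then (\ref{interp}),
\begin{align*}
\frac d{dt}\int\gamma^{2p+4}|W|^2\leq-2E_{p+2}+C\sqrt{E_{p+2}S}+CS\leq CE_0\leq CK^2 .
\end{align*}
Since $\gamma=0$ at $t=-1$, we conclude that at time $0$
\begin{align*}
\|\N^p\Rm\|_{L^2(D_{1/4})}\leq CK,\qquad0\leq p\leq N+n .
\end{align*}
Kato's inequality says $\big|\N|\N^p\Rm|\big|\leq|\N^{p+1}\Rm|$. So at most $n$ successive applications of the Euclidean Sobolev inequalities on $D_{1/4}$ give $\sup_{D_{1/4}}|\N^j\Rm|\leq CK$ for $j\leq N$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainsec}

We maximize a weighted regularity quantity, a standard device which is also used in \cite{S16}. The issue is that the weight moves with the metric. We work on a paraboloid in spacetime and choose a weight $\sigma$ that grows linearly along geodesics toward the center. Then the distortion of distance along the whole geodesic is controlled by the value of $\sigma$ at its outer endpoint.

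Let $g(t)$, $t\in[0,1]$, be a solution to FOCF. Let $R\geq1$, and suppose that for some $R'>R$ all the balls $B_t(x,R')$ are relatively compact. Fix $N\geq n+3$ and define
\begin{gather}\label{defs}
\begin{gathered}
\sigma(y,t)=t^{1/4}-\frac{d_t(x,y)}R,\qquad\Omega=\{\sigma\geq0\},\\
f=\max_{0\leq j\leq N}|\N^j\Rm|^{\frac1{j+2}},\qquad A=\max\Big\{1,\ \max_\Omega\sigma f\Big\}.
\end{gathered}
\end{gather}
For $t$ near any $t_0$, the metrics $g(t)$ and $g(t_0)$ are $(1+O(|t-t_0|))$-bi-Lipschitz on the closure of $B_{t_0}(x,R')$. Hence $\Omega$ is compact, and near $\Omega$ the function $d_t(x,y)$ is continuous and locally Lipschitz in $t$. In particular $A<\infty$.

\begin{lemma}\label{cylinder}
There is $c=c(n)\in(0,\frac14]$ such that the following holds. If $\sigma(y,t)>0$ and $\lambda=\sigma(y,t)/A$, then the cylinder
\begin{align*}
Q=B_t(y,A\lambda/2)\times[t-(c\lambda)^4,t]
\end{align*}
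lies in $\Omega$, and $f\leq4/\lambda$ on $Q$.
\end{lemma}

\begin{proof}
By (\ref{focf}), $|\partial_tg|\leq Cf^4\leq CA^4\sigma^{-4}$ wherever $\sigma>0$. Fix a point $z$ and a time $t'$ at which $\sigma(z,t')>0$ and $d_t(x,z)$ is differentiable in $t$. Let $\Gamma$ be a unit speed minimizing $g(t')$-geodesic from $z$ to $x$. The $g(t)$-length of $\Gamma$ is at least $d_t(x,z)$, with equality at $t'$, so the two functions have the same derivative at $t'$. Also $\sigma(\Gamma(\tau),t')=\sigma(z,t')+\tau/R$. Thus at time $t'$,
\begin{align*}
\frac1R|\partial_td_t(x,z)|\leq\frac{CA^4}R\int_0^\infty\Big(\sigma(z,t')+\frac\tau R\Big)^{-4}d\tau\leq CA^4\sigma(z,t')^{-3}.
\end{align*}
Since $\sigma\leq t^{1/4}$, we also have $\partial_t(t^{1/4})\leq\sigma^{-3}$. It follows that, for each $z$ and almost every time at which $\sigma>0$,
\begin{align}\label{sigma4}
|\partial_t\sigma^4|\leq C_1A^4,\qquad C_1=C_1(n).
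\end{align}

Now let $z\in B_t(y,A\lambda/2)$. Since $R\geq1$, we have $\sigma(z,t)\geq A\lambda/2$. Choose $c\leq\frac14$ with $C_1c^4\leq\frac1{32}$. Integrating (\ref{sigma4}) backward from $t$ shows that $\sigma(z,t')$ stays positive for $t-(c\lambda)^4\leq t'\leq t$, with
\begin{align*}
\sigma(z,t')^4\geq\tfrac1{16}(A\lambda)^4-\tfrac1{32}(A\lambda)^4\geq(A\lambda/4)^4 .
\end{align*}
These times are positive because $\sigma^4\leq t'$. Hence $Q\subset\Omega$, and $f\leq A/\sigma\leq4/\lambda$ on $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $t_1\in(0,T]$, and put $R=3r/4$ and $\ell=\min\{R,t_1^{1/4},K^{-1/2}\}$. Replace the solution by $\ell^{-2}g(t_1+\ell^4(t-1))$, $t\in[0,1]$, and rescale $r,R,K$ accordingly. Now $R\geq1$ and $K\leq1$, and it suffices to prove $|\N^m\Rm|\leq CK$ on $B_1(x,r/2)$. Use the notation (\ref{defs}) with $N=\max\{m,n+3\}$. Note that $|\Rm|\leq K$ on $\Omega$.

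Let $\sigma(y,t)>0$, and put $\lambda=\sigma(y,t)/A$ and $\mu=c\lambda$. By Lemma \ref{cylinder}, the set $B_t(y,\mu)\times[t-\mu^4,t]$ lies in $\Omega$, and $f\leq1/\mu$ on it. Proposition \ref{linear}, applied at scale $\mu$, gives
\begin{align}\label{scaled}
\mu^{j+2}|\N^j\Rm|(y,t)\leq CK\mu^2,\qquad0\leq j\leq N,
\end{align}
with $C$ independent of $A$.

If $A>1$, choose $(y,t)$ with $\sigma f=A$. There $f=1/\lambda$, so for some $j\leq N$ the left side of (\ref{scaled}) equals $c^{j+2}$. The right side is at most $CA^{-2}$, because $K\leq1$ and $\sigma\leq1$. Hence $A\leq C(n,N)$.

With this bound, (\ref{scaled}) becomes $|\N^m\Rm|\leq CK\sigma^{-m}$ wherever $\sigma>0$. At time $1$ we have $\sigma\geq\frac13$ on $B_1(x,r/2)$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (1), let $r\to\infty$ in (\ref{mainest}). The case $m=2$ gives $|\partial_tg|\leq C(Kt^{-1/2}+K^2)$, which we integrate in time.

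For (2), Theorem \ref{main} bounds every $\N^m\Rm$ on $B_t(x,r/2)$ for $T/2\leq t<T$. In particular $|\partial_tg|\leq\Lambda$ there, for some $\Lambda$. By a continuity argument, the ball $B_{T/2}(x,e^{-\Lambda T}r/4)$ remains inside $B_t(x,r/2)$ for these times. On this fixed ball all covariant derivatives of $\partial_tg$ are bounded, and integration in time gives smooth convergence.
\end{proof}

\section{Fixed balls and the Calabi flow}\label{calsec}

Along the Calabi flow a curvature bound keeps the K\"ahler potential small. The next lemma turns this into equivalence of metrics. Its first half localizes the usual Schwarz lemma argument. Bounded potentials are used for a related purpose, in a blowup argument on compact surfaces, in \cite{LWZ2}.

\begin{lemma}\label{equiv}
There are $\epsilon_0,C>0$, depending only on $n$, such that the following holds. Let $g_0,g_1$ be K\"ahler metrics on a complex manifold of real dimension $n=2k$. Suppose $B_{g_0}(y,1)$ is relatively compact and that on it
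\begin{align*}
|\Rm(g_0)|_{g_0}\leq1,\qquad|\Rm(g_1)|_{g_1}\leq1,\qquad\omega_1=\omega_0+\ddb\phi,\qquad|\phi|\leq\epsilon_0 .
\end{align*}
Then $C^{-1}g_0\leq g_1\leq Cg_0$ at $y$.
\end{lemma}

\begin{proof}
Pull back the metrics, the complex structure and $\phi$ by the exponential map of $g_0$, so that (\ref{lift}) holds for $g_0$. Let $\Delta_0=\tr_{\omega_0}\ddb$ and $G=\tr_{\omega_0}\omega_1$. Then $\Delta_0\phi=G-k$. The Ricci curvature of $g_0$ is bounded below and the bisectional curvature of $g_1$ is bounded above. So the Chern--Lu inequality \cite{Y78} for the identity map gives $\Delta_0\log G\geq-C_1(1+G)$, with $C_1=C_1(n)$. The function
\begin{align*}
H=\log G+2\log(\tfrac14-w)+(C_1+1)\phi
\end{align*}
attains its maximum inside $D_{1/2}$. At that point
\begin{align*}
0\geq\Delta_0H\geq G-C(\tfrac14-w)^{-2}.
\end{align*}
Taking $\epsilon_0\leq1$, we get $H\leq C$ there and hence everywhere. Thus $G\leq C$ on $D_{2/5}$.

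It remains to bound $F=\log(\omega_1^k/\omega_0^k)$ from below at the origin. Since $\ddb F$ is the difference of the two Ricci forms, on $D_{2/5}$ we have $|\Delta_0F|\leq C(1+G)\leq C$. We also have $F\leq C_2(n)$ there. Choose $\eta=\eta(n)>0$ with $\eta\ddb w\leq\frac12\omega_0$, and require $\epsilon_0<\eta/200$. Then $\phi+\eta w$ attains its minimum over $\overline D_{1/10}$ at an interior point $q$. At $q$ we have $\omega_1\geq\omega_0-\eta\ddb w\geq\frac12\omega_0$, so $F(q)\geq-k\log2$.

By (\ref{lift}), $\Delta_0$ is a positive function times a uniformly elliptic operator in divergence form, and that function is bounded above and below. Moser's Harnack inequality (\cite{GT}, Theorems 8.17 and 8.18), applied to $C_2-F\geq0$, gives
\begin{align*}
C_2-F(0)\leq C\big(C_2-F(q)+1\big)\leq C .
\end{align*}
At $y$ the eigenvalues of $g_1$ relative to $g_0$ therefore have bounded sum, and their product is bounded below.
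\end{proof}

\begin{proof}[Proof of Theorem \ref{calabi}]
We have $\omega(t)=\omega(t_0)+\ddb\phi$ with $\phi=\int_{t_0}^ts\,dt'$. On $B_{t_0}(x,r)$ this satisfies $|\phi|\leq CKT\leq C\epsilon r^2$. For small $\epsilon$, Lemma \ref{equiv} applies at scale $r/4$ at each point of $B_{t_0}(x,3r/4)$. Thus $C^{-1}g(t_0)\leq g(t)\leq Cg(t_0)$ on that ball for all $t\in[0,T]$.

Consequently there is $c'=c'(n)>0$ such that $B_t(y,c'r)\subset B_{t_0}(y,r/4)$ for all $y\in B_{t_0}(x,r/2)$ and all $t$. Apply Theorem \ref{main} to these balls, and use $K\leq r^{-2}$.
\end{proof}

\section{Fixed balls and the $L^2$ flow}\label{ctrsec}

We first describe the idea of the proof of Theorem \ref{counter}. In a DeTurck gauge the points of the manifold move with a velocity field $Y$, which is of the size of $\N\Rm$. We add to the gauged flow on $\RR^n$ a forcing term, supported in a ball of small radius $\rho$ that travels at constant speed. It acts as a source for $Y$ and pushes points out of its way, as in the classical flow past a Rankine half-body. No point that starts outside the small ball ever feels the forcing. Yet the source can pass through a large ball of such points and come within distance $4\rho$ of its center, while the curvature remains small.

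\subsection*{The forced equation}
Write $\hat g=g_E+h$ on $\RR^n$. Throughout this section $\Delta$, $\N$ and $\tr$, when applied to $h$ or $u$, are Euclidean. Put
\begin{align*}
W_j=\partial_kh_{kj}-\tfrac12\partial_j\tr h,\qquad s'(h)=\partial_i\partial_jh_{ij}-\Delta\tr h,\qquad Y(h)=\Delta W-\tfrac12\N s'(h).
\end{align*}
At $g_E$ the linearizations of $2\Rc$ and $s$ are $-\Delta h+\mathcal L_Wg_E$ and $s'(h)$. By (\ref{gradF}), the linearization of $-\grad\FF$ is therefore $-\Delta^2h+\mathcal L_{Y(h)}g_E$. For a function $u$ we have
\begin{align}\label{conf}
Y(ug_E)=\tfrac12\N\Delta u,\qquad s'(ug_E)=(1-n)\Delta u .
\end{align}

Fix a radial $\beta\in C_c^\infty(\{|z|<\frac12\})$ with $\int\beta=2|S^{n-1}|$. Let $Y_0=\frac12\N\Delta^{-1}\beta$, that is, $\widehat{Y_0}(\xi)=-\frac i2\xi|\xi|^{-2}\widehat\beta(\xi)$. Then
\begin{align}\label{Y0}
Y_0(z)=z/|z|^n\quad\text{for }|z|\geq\tfrac12 .
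\end{align}
Fix $V=4^{n+1}L$. For small $\rho>0$ define
\begin{align*}
z=z(y,t)=\rho^{-1}\big(y-\tfrac12Vte_1\big),\qquad b(y,t)=V\rho^{-1}\beta(z).
\end{align*}
We will solve
\begin{align}\label{forced}
\partial_t\hat g=-\grad\FF(\hat g)-\mathcal L_{Y(h)}\hat g+b\,g_E\quad\text{on }\RR^n\times[-1,1],\qquad\hat g(-1)=g_E .
\end{align}

\begin{prop}\label{exist}
For small $\rho$, equation (\ref{forced}) has a solution which is smooth for $t>-1$. As $\rho\to0$, uniformly on $\RR^n\times[0,1]$,
\begin{align*}
|h|+|\Rm(\hat g)|=o(1),\qquad Y(h)=VY_0(z)+o(1),\qquad ds(\hat g)=2(1-n)VY_0(z)+o(1).
\end{align*}
\end{prop}

\begin{proof}
Expanding $\hat g^{-1}$ in a Neumann series, (\ref{forced}) takes the form
\begin{align*}
(\partial_t+\Delta^2)h=b\,g_E+Q(h),\qquad Q=\sum_{j\geq2}Q_j .
\end{align*}
Each component of $Q_j$ is a linear combination of monomials $\partial^{\alpha_1}h\cdots\partial^{\alpha_j}h$ with $\sum|\alpha_i|=4$. The absolute values of the coefficients sum to at most $C^j$.

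We use Fourier $L^1$ norms, as in the small data theory of the Navier--Stokes equations (see for instance \cite{LL}). Put $\la\xi=1+|\xi|$. Let $\|\cdot\|_k$ be the norm of the spatial Fourier transform in $L^1(\la\xi^kd\xi;C[-1,1])$:
\begin{align*}
\|h\|_k=\int_{\RR^n}\la\xi^k\sup_{t\in[-1,1]}|\widehat h(\xi,t)|\,d\xi .
\end{align*}
For an integer $k\geq0$ it controls $k$ spatial derivatives in the supremum norm. Let $\GG F(t)=\int_{-1}^te^{-(t-t')\Delta^2}F(t')\,dt'$. Since $\int_0^2e^{-\tau|\xi|^4}d\tau\leq C\la\xi^{-4}$, we have $\|\GG F\|_k\leq C\|F\|_{k-4}$.

Let $\xi=\xi_1+\dots+\xi_j$, and let $\xi_i$ be a largest summand. The ratio $\la\xi/\la{\xi_i}$ and its inverse are both at most $\prod_{l\neq i}\la{\xi_l}$. Hence for $2\leq k\leq6$,
\begin{align*}
\la\xi^{k-4}\prod_l|\xi_l|^{|\alpha_l|}\leq\la\xi^{k-4}\la{\xi_i}^4\leq\la{\xi_i}^k\prod_{l\neq i}\la{\xi_l}^2 .
\end{align*}
Writing products as convolutions, we obtain
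\begin{align*}
\|\partial^{\alpha_1}h_1\cdots\partial^{\alpha_j}h_j\|_{k-4}\leq\sum_i\|h_i\|_k\prod_{l\neq i}\|h_l\|_2 .
\end{align*}
Sum over $j$. If $\|h\|_2$ and $\|h'\|_2$ are smaller than a dimensional constant, then for $2\leq k\leq6$,
\begin{gather}\label{tame}
\begin{split}
\|\GG Q(h)\|_k&\leq C\|h\|_2\|h\|_k,\\
\|\GG Q(h)-\GG Q(h')\|_2&\leq C(\|h\|_2+\|h'\|_2)\|h-h'\|_2 .
\end{split}
\end{gather}

Let $u=\GG b$. We have $|\widehat b(\xi,t)|=V\rho^{n-1}|\widehat\beta(\rho\xi)|$, so every $\|u\|_k$ is finite. Use the bounds $\la\xi^{-2}\leq|\xi|^{-3/2}$ and $\la\xi^{-1}\leq|\xi|^{-1}$, whose right sides are locally integrable for $n\geq2$. Substituting $\eta=\rho\xi$ gives
\begin{align*}
\|u\|_2\leq CV\rho^{1/2},\qquad\|u\|_3\leq CV .
\end{align*}
For small $\rho$, (\ref{tame}) shows that the iterates of the map $h\mapsto ug_E+\GG Q(h)$, starting from $ug_E$, satisfy $\|h\|_k\leq2\|ug_E\|_k$ for $2\leq k\leq6$ and converge in $\|\cdot\|_2$. By Fatou's lemma the limit $h$ obeys the same bounds. Therefore
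\begin{align}\label{hbounds}
\|h\|_2\leq CV\rho^{1/2},\qquad\|h\|_3\leq CV,\qquad\|h-ug_E\|_3\leq CV^2\rho^{1/2}.
\end{align}
Since $\|h\|_6<\infty$, the limit is a classical solution of (\ref{forced}). This is a quasilinear system whose principal part is a small perturbation of $\partial_t+\Delta^2$. So $h$ is smooth for $t>-1$, by interior Schauder estimates.

The first bound in (\ref{hbounds}) gives $|h|+|\Rm(\hat g)|=o(1)$. The nonlinear terms of $ds(\hat g)$ contain three derivatives in total, so they are $O(\|h\|_2\|h\|_3)=o(1)$. By (\ref{conf}) and (\ref{hbounds}), it remains to prove $\frac12\N\Delta u=VY_0(z)+o(1)$. Fourier inversion and the substitution $\eta=\rho\xi$ give
\begin{align*}
\tfrac12\N\Delta u(y,t)&=\frac V{(2\pi)^n}\int e^{iz\cdot\eta}\Big(-\frac i2\eta|\eta|^2\Big)\widehat\beta(\eta)\,m_\rho(\eta,t)\,d\eta,\\
m_\rho(\eta,t)&=\int_0^{(1+t)/\rho^4}e^{-\tau(|\eta|^4-\frac i2V\rho^3\eta_1)}\,d\tau .
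\end{align*}
Here $|m_\rho|\leq|\eta|^{-4}$. For each $\eta\neq0$ we have $m_\rho\to|\eta|^{-4}$ uniformly in $t\in[0,1]$. Since $|\eta|^{-1}\widehat\beta$ is integrable, dominated convergence finishes the proof.
\end{proof}

\subsection*{Undoing the gauge}

\begin{proof}[Proof of Theorem \ref{counter}]
The vector field $Y(h)$ is smooth and bounded on $\RR^n\times[0,1]$. Let $\Phi_t$ be its flow, with $\Phi_0=\mathrm{id}$, and put $g(t)=\Phi_t^*\hat g(t)$. By (\ref{forced}),
\begin{align}\label{ungauged}
\partial_tg=-\grad\FF(g)+\Phi_t^*(b\,g_E).
\end{align}
By Proposition \ref{exist}, along each trajectory the function $z(t)=z(\Phi_t(y),t)$ satisfies
\begin{align}\label{ode}
\rho\dot z=V\big(Y_0(z)-\tfrac12e_1\big)+o(1),
\end{align}
with error uniform in $y$ and $t$. For small $\rho$, (\ref{Y0}) has two consequences.
\begin{enumerate}
\item On $\{|z|=1\}$ we have $\rho\,z\cdot\dot z\geq V/2+o(1)>0$. So $|z(0)|>1$ implies $|z(t)|>1$ for all $t\in[0,1]$.
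\item On $\{z_1\geq4\}$ we have $|Y_0|\leq\frac14$, and so $\rho\dot z_1\leq-V/8$.
\end{enumerate}

Let $x$ be the point whose trajectory has $z(1)=4e_1$. Following it backward, (2) shows that it stays in $\{z_1\geq4\}$ and that $x_1=\rho z_1(0)\geq4\rho+V/8$. Let $U$ be the Euclidean ball of radius $V/8$ about $x$. Every point of $U$ has $|z(0)|>1$. By (1), its trajectory never meets the support of $b$. Thus (\ref{ungauged}) is the $L^2$ flow on $U\times[0,1]$.

For small $\rho$ we have $|\Rm|\leq\delta$ and $g(0)=\hat g(0)\geq\frac14g_E$. Since $2L<V/8$, the ball $B_0(x,L)$ is relatively compact in $U$. Finally, by Proposition \ref{exist},
\begin{align*}
|\N s|_{g(1)}(x)=2(n-1)V|Y_0(4e_1)|+o(1)=32(n-1)L+o(1)\geq L .
\end{align*}
\end{proof}

\begin{rmk}
Replacing $V$ by $-V$ turns the source into a sink and reverses the direction of (\ref{ode}). Choose $x$ with $z(\frac12)=4e_1$ and argue backward in time. This gives a solution on an open set $U$ in which the \emph{final} ball $B_1(x,L)$ is relatively compact, with $|\Rm|\leq\delta$ and $|\N s|(x,\frac12)\geq L$. So the analogue of Theorem \ref{calabi} also fails for $t_0=T$.
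\end{rmk}

\section{Smoothing under a Ricci curvature bound}\label{ricsec}

The proof of Theorem \ref{ricci} is a blowup argument based on Lemma \ref{cylinder}. The limit is Ricci-flat, and for $n\neq4$ the flow equation forces the norm of its curvature to be constant. We first rule out such limits.

We will use the following standard compactness theorem (\cite{CGT} and \cite{Ham}, Theorem 2.3). Consider pointed $d$-manifolds containing relatively compact balls about the base points whose radii tend to infinity. Suppose that on these balls each $\N^j\Rm$ is uniformly bounded and unit balls have a uniform positive lower volume bound. Then a subsequence converges smoothly to a complete pointed $d$-manifold.

\begin{lemma}\label{flat}
Let $X^d$ be complete and Ricci-flat, with each $\N^j\Rm$ bounded. Suppose that for some $v'>0$ we have $\Vol B(q,\varrho)\geq v'\varrho^d$ for all $q$ and $\varrho$. If $|\Rm|$ is constant, then $X$ is flat.
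\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=1$ being trivial. By the volume hypothesis $X$ is noncompact, so it contains a ray. Take a smooth pointed limit with base points going to infinity along the ray. The limit contains a line, so by the Cheeger--Gromoll theorem \cite{CG} it is a product $\RR\times X'$. The factor $X'$ satisfies all the hypotheses in dimension $d-1$, with the same value of $|\Rm|$. Hence that value is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ricci}]
Rescale so that $r=4$, and translate time so that the last unit of time is $[0,1]$. By Bishop--Gromov comparison there is $v'=v'(n,v)>0$ such that
\begin{align}\label{vol}
\Vol B_t(y,\varrho)\geq v'\varrho^n\quad\text{whenever }d_t(x,y)\leq1\text{ and }\varrho\leq1 .
\end{align}
Use the notation (\ref{defs}) with $R=1$ and $N=\max\{m,n+3\}\geq8$. Since $f(x,1)\leq A$, it suffices to bound $A$.

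Suppose instead that there is a sequence of solutions with $A_i\to\infty$. Let $(y_i,t_i)$ maximize $\sigma f$, and put $\lambda_i=\sigma(y_i,t_i)/A_i\leq1/A_i$. Pass to the rescaled solutions $\lambda_i^{-2}g_i(t_i+\lambda_i^4t)$. These have $f(y_i,0)=1$, and by Lemma \ref{cylinder}
\begin{align*}
f\leq4,\qquad|\Rc|\leq\lambda_i^2\qquad\text{on }B_0(y_i,A_i/2)\times[-c^4,0].
\end{align*}
On this cylinder $\partial_tg$ is uniformly bounded. So for $z\in B_0(y_i,A_i/2-1)$, time-dependent balls about $z$ of a definite radius stay inside $B_0(z,1)$. Theorem \ref{main} then bounds every derivative of curvature at $(z,0)$. By (\ref{vol}), a subsequence of the time zero slices converges smoothly to a complete Ricci-flat manifold $(X,g_\infty,y_\infty)$. It has bounded derivatives of curvature, all its balls satisfy $\Vol B(q,\varrho)\geq v'\varrho^n$, and $f(y_\infty)=1$.

By (\ref{evol}), $\partial_t^2s$ is a polynomial in $\Rm,\dots,\N^8\Rm$, so it is uniformly bounded on the cylinders. Since $s\to0$ uniformly there, Taylor's theorem gives $\partial_ts\to0$ uniformly at time $0$. On the other hand, with $E=\grad\FF$, the first variation formula for scalar curvature reads
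\begin{align*}
\partial_ts=\Delta\tr E-\divg\divg E+\langle\Rc,E\rangle .
\end{align*}
We have $\divg E=0$, because $\FF$ is invariant under diffeomorphisms. For a Ricci-flat metric, (\ref{gradF}) gives $\tr E=\frac{n-4}4|\Rm|^2$. Passing to the limit, we find
\begin{align*}
(n-4)\,\Delta|\Rm|^2=0\quad\text{on }X .
\end{align*}
A bounded harmonic function on a complete manifold of nonnegative Ricci curvature is constant, by Yau's Liouville theorem \cite{Y75}. As $n\neq4$, it follows that $|\Rm|$ is constant. By Lemma \ref{flat}, $X$ is flat, which contradicts $f(y_\infty)=1$.
\end{proof}

\end{document}
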